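\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}

\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\F{\mathbb{F}}
\def\RP{\R P} \def\x{\times} \def\eps{\varepsilon} \def\m{\mathfrak m}

\begin{document}

\title{Realizable and non-realizable self-maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\emb(n)$ be the least $m$ such that every inverse limit of $n$-spheres embeds in $\R^m$.
Akhmetiev and Melikhov solved Daverman's problem by showing that $\emb(n)\le 2n$ for $n\ge2$.
We determine when this bound is sharp: $\emb(n)=2n$ if and only if $n$ is a power of $2$ or $n\in\{3,5,7,9\}$.
For all other $n\ge2$, every map $S^n\to S^n$ is $(n-1)$-realizable, and every stable PL map $S^n\to S^n$ lifts to an embedding in $S^n\x\R^{n-1}$.

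We also prove that $\emb(n)\ge n+2^{\lfloor\log_2n\rfloor}$ for all $n\ge2$, and that $\emb(n)\le 2n-(\frac14-o(1))\log_2n$ for almost all $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Realizable maps}
A map $f\colon N\to M$ is {\it $k$-realizable} if embeddings $N\to M\x\R^k$ come arbitrarily $C^0$-close to $(f,0)$.
It is a {\it $k$-prem} if $(f,g)$ is an embedding for some $g\colon N\to\R^k$.
Akhmetiev and Melikhov \cite{AM} compared these two notions. In particular, they proved that for stable PL maps and stable smooth fold maps between closed $n$-manifolds the notions coincide when $n\le 2k-3$ \cite[Theorem 2]{AM}.

\subsection{Inverse limits of spheres}
Much of the interest in realizable maps comes from Daverman's question \cite{Dav} whether every inverse limit of $n$-spheres embeds in $\R^{2n}$.
Let $\emb(n)$ denote the least $m$ such that all these compacta embed in $\R^m$.
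The following is known.

\begin{enumerate}
\item Solenoids are not planar, so $\emb(1)=3$.

\item Every map $S^n\to S^n$, $n\ge2$, is $n$-realizable, and so $\emb(n)\le2n$.
This is due to Akhmetiev \cite{A1} for $n\ne2,3,7$, to Melikhov \cite{M2} for $n=3,7$, and to Yamamoto and Akhmetiev for $n=2$ (see \cite{M2}).
Stable maps $S^n\to S^n$ are even $n$-prems \cite{M3}.

\item For each $d$ there exists an $n$ such that all maps $S^n\to S^n$ are $(n-d)$-realizable (Akhmetiev \cite{A2}; see \cite[\S1]{M1}).
A bordism obstruction for this problem is developed in \cite{A3}.

\item For $n=2,4,8$, the double cover $S^{n-1}\x I\to\RP^{n-1}\x I$ followed by an immersion in $\R^n$ is not $(n-1)$-realizable (Skopenkov; see the introduction of \cite{M2}).
For $n=1,3,7$ there are inverse limits of disconnected parallelizable $n$-manifolds that do not embed in $\R^{2n}$ (Akhmetiev; see \cite[Example 2.15]{MS}).
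\end{enumerate}

The examples in (4) rest on elements of Hopf invariant one, so they exist only in low dimensions. This leaves open whether $2n$ can be lowered for all large $n$.

\subsection{Main results}
We find all dimensions in which it can be lowered.

\begin{maintheorem}\label{th1}
For $n\ge2$ the following are equivalent:
\begin{itemize}
\item[(i)] every inverse limit of $n$-spheres embeds in $\R^{2n-1}$;
\item[(ii)] every map $S^n\to S^n$ is $(n-1)$-realizable;
\item[(iii)] every stable PL map $S^n\to S^n$ is a PL $(n-1)$-prem;
\item[(iv)] $n$ is not a power of $2$, and $n\ne3,5,7,9$.
\end{itemize}
\end{maintheorem}

Thus the solution of Daverman's problem is optimal in infinitely many dimensions.
The examples for powers of $2$ come from Mahowald's construction of the elements $\eta_j$ in the stable stems. They give a bound in every dimension:

\begin{maintheorem}\label{th2}
If $n\ge2^j\ge2$, there is a surjective map $F\colon S^n\to S^n$ such that the limit of $S^n\xleftarrow{F}S^n\xleftarrow{F}\cdots$ does not embed in $\R^{n+2^j-1}$.
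Hence $\emb(n)\ge n+2^{\lfloor\log_2n\rfloor}>3n/2$.
\end{maintheorem}

In a typical dimension, however, one can save many coordinates.
Let $c(n)$ be the number of occurrences of the string $10$ in the binary expansion of $n$.

\begin{maintheorem}\label{th3}
Let $c=c(n)\ge1$ and $0\le d\le c-\log_2c-6$.
Then every map between closed stably parallelizable $n$-manifolds is $(n-d)$-realizable, and $\emb(n)\le2n-d$.
\end{maintheorem}

By the law of large numbers, $c(n)=(\frac14+o(1))\log_2n$ on a set of density one.
So the phenomenon in (3) occurs for almost all $n$, with $d$ of order $\log n$.

All three theorems rely on a reduction of the embedding problem to a problem about framed manifolds.

\begin{maintheorem}\label{th4}
Let $n\ge2$ and $2k\ge n+3$. Each of the following assertions implies the next:
\begin{itemize}
\item[(a)] every double cover of a closed stably parallelizable $n$-manifold admits an equivariant map to $S^{k-1}$;
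\item[(b)] every map between closed stably parallelizable $n$-manifolds is $k$-realizable;
\item[(c)] every inverse limit of $n$-spheres embeds in $\R^{n+k}$;
\item[(d)] every double cover as in (a) admits an equivariant map to $S^{k-1}$ over the $(n-1)$-skeleton;
\item[(e)] assertion (a) holds with $k+1$ in place of $k$.
\end{itemize}
\end{maintheorem}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow the method of Akhmetiev and Melikhov.
The new one is (c)$\Rightarrow$(d). It says that self-maps of the sphere are almost as complicated as arbitrary maps between framed manifolds, and it is proved in \S\ref{s2}.
In \S\ref{s3} we construct the framed manifolds that give non-embeddable compacta.
In \S\ref{s4} we prove Theorem \ref{th3} by estimating the Adams filtration of a stable Euler class.
In \S\ref{s5} we complete the proof of Theorem \ref{th1}. The dimensions $2^j\pm1$ are the delicate ones, and we treat them using complex bordism.

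\subsection{Remarks}
Theorems \ref{th1} and \ref{th2} give $\emb(n)=2n-1$ for $n=2^j+1\ge17$.
We do not determine $\emb(n)$ in general: for typical $n$ our bounds leave $2n-\emb(n)$ between about $\frac14\log_2n$ and $n-2^{\lfloor\log_2n\rfloor}$.

\section{Double covers and self-maps of spheres}\label{s2}

Throughout, $\lambda$ is a real line bundle over a space $Y$, and $\bar Y\to Y$ is the associated double cover, with involution $t$.
We write $w=w_1(\lambda)$, and $e(k\lambda)$ for the Euler class in integral cohomology twisted by $\lambda^{\otimes k}$.
Other cohomology is taken mod $2$ unless specified.
Spheres and balls carry the antipodal involution, and ``framed'' means stably framed.

We need the relative local $h$-principle for immersions.

\begin{lemma}[Smale--Hirsch; see {\cite[\S7.2]{EM}}]\label{SH}
Let $E'\subset E$ be compact subsets of a smoothly embedded polyhedron of positive codimension in $\R^n$.
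Let $f$ be an immersion in $\R^n$ of a neighborhood of $E'$, and let $A\colon E\to GL_n(\R)$ extend $df|_{E'}$.
Then there is an immersion in $\R^n$ of a neighborhood of $E$ that agrees with $f$ near $E'$ and whose differential on $E$ is homotopic to $A$ rel $E'$.
\end{lemma}

The usual statement concerns subpolyhedra. This form follows by passing to small polyhedral neighborhoods of $E$ and $E'$.

\begin{theorem}\label{realize}
Let $W$ be a stably parallelizable $n$-manifold with a line bundle $\lambda$. Let $K\subset W$ be a finite subcomplex of a smooth triangulation, with $\dim K<n$.
Then there exist a map $g\colon\bar K\to\R^n$ and an immersion $f$ in $\R^n$ of a neighborhood of $g(\bar K)$ such that
$$g(tu)\ne g(u)\quad\text{and}\quad fg(tu)=fg(u)\qquad\text{for all }u\in\bar K.$$
\end{theorem}

\begin{proof}
{\it Step 1: the choice of $g$.}
We may assume that $W$ has no closed components, so that it immerses in $\R^n$ by Hirsch's theorem \cite{EM}.
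Let $g$ be a generic $C^1$-small perturbation of the composition $\bar W\to W\to\R^n$.
For $u\in\bar K$ the involution $t$, read through the local diffeomorphism $g$, gives a germ of a diffeomorphism of $\R^n$ taking $g(u)$ to $g(tu)$.
Its differential is as close to the identity as we please.

Put $C=g(\bar K)$. Consider the abstract graph with vertex set $C$ and with one edge joining $g(u)$ to $g(tu)$ for each orbit $\{u,tu\}\subset\bar K$.
Given $l$ distinct orbits, the $2l$ values of $g$ on them can be varied independently.
The orbits depend on at most $l(n-1)$ parameters. Forming a cycle imposes $ln$ conditions, and forming a path imposes $(l-1)n$.
By multijet transversality on products of open simplices, the graph has no cycles and no paths of length $n+1$.
In particular it has no loops, so $g(tu)\ne g(u)$.
The degrees of the vertices are bounded, since $g$ is locally injective and $\bar K$ is compact.
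Hence the components of the graph are trees of bounded size.

Write $\Gamma_x$ for the tree containing $x$, and $x\sim y$ if $y$ is a vertex of $\Gamma_x$.
Composing along the path from $x$ to $y$ gives a germ $\theta_{yx}\colon(\R^n,x)\to(\R^n,y)$.
We have $\theta_{zy}\theta_{yx}=\theta_{zx}$. Since the paths have length at most $n$, we may assume that $\|d\theta_{yx}-I\|<\frac12$.

\smallskip
{\it Step 2: the local structure.}
Fix $x\in C$ and representatives of the germs $\theta_{yx}$.
If $x'\in C$ is close to $x$, each point of $g^{-1}(x')\cap\bar K$ is close to a point of $g^{-1}(x)\cap\bar K$, and distinct points are close to distinct points.
Repeating this along paths gives a locally injective, hence injective, map of trees. Thus:

\smallskip
$(*)$ {\it For $x'\in C$ close to $x$ there is an embedding $\Gamma_{x'}\to\Gamma_x$ that takes edges to nearby edges. If it takes $y'$ to $y$, then $y'=\theta_{yx}(x')$, and $\theta_{y'x'}$ is the germ of $\theta_{yx}$ at $x'$.}
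\smallskip

It follows that the relation $\sim$ is closed, so $Q=C/{\sim}$ is a compactum.
It also follows that the union $C_m$ of all classes with at least $m$ elements is closed.

Call a map $A\colon C\to GL_n(\R)$ {\it invariant} if $A(y)\,d\theta_{yx}=A(x)$ whenever $x\sim y$.
Invariant maps exist. Indeed, near the class of $x$ we can take $A=d\theta_{xy}$ near each $y\sim x$; this is invariant by $(*)$.
These local solutions take values in the convex set $\|A-I\|<\frac12$, so they can be combined by a partition of unity on $Q$.
Fix an invariant $A$. Every other invariant map is the product of a map $Q\to GL_n(\R)$ with $A$.

\smallskip
{\it Step 3: the construction of $f$.}
Let $S\subset C$ be compact and saturated with respect to $\sim$.
Call $S$ {\it good} if there is an immersion $f$ of a neighborhood of $S$ in $\R^n$ such that
\begin{itemize}
\item $f\theta_{yx}=f$ as germs at $x$, for all $x\sim y$ in $S$;
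\item the resulting map $df\cdot A^{-1}\colon S/{\sim}\to GL_n(\R)$ is homotopic to the constant map $I$.
\end{itemize}
It suffices to show that $C=C_2$ is good.
For large $m$ the set $C_m$ is empty.
Suppose that $C_{m+1}$ is good. By $(*)$, and since $GL_n(\R)$ is an ANR, it has a good neighborhood in $C$.

Let $x\in C_m\setminus C_{m+1}$, and let $E$ be a small compact neighborhood of $x$ in $C_m$.
For $x'\in E$ the embedding $\Gamma_{x'}\to\Gamma_x$ is an isomorphism.
Hence the saturation $\hat E$ of $E$ is the disjoint union of the sets $\theta_{yx}(E)$, $y\sim x$.
For the same reason, $E$ lies in the embedded image of a small polyhedral neighborhood in $\bar K$ of any point of $g^{-1}(x)\cap\bar K$.
Finitely many sets $\hat E$ cover the part of $C_m$ outside the good neighborhood. So it remains to show that if $S$ is good, then so is $S\cup\hat E$.

By the homotopy extension theorem on $Q$, we may change $A$ by an invariant homotopy so that $A=df$ on $S$.
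Apply Lemma \ref{SH} to the pair $(E,E\cap S)$, and transport the resulting immersion to each $\theta_{yx}(E)$ by composing it with $\theta_{yx}^{-1}$.
Near $S\cap\hat E$ the result agrees with $f$, because $S$ is saturated and $f$ is invariant.
The two germs therefore combine into one that makes $S\cup\hat E$ good.
\end{proof}

Next we build $f$ into an inverse limit. The idea is to make the limit contain a ``discrete mapping cylinder'' of $f$, as in Akhmetiev's example \cite[Example 2.15]{MS}.

\begin{theorem}\label{nonemb}
For $W$, $\lambda$ and $K$ as in Theorem \ref{realize}, there is a surjective map $F\colon S^n\to S^n$ with the following property.
Let $k\ge1$, and suppose that either $F$ is $k$-realizable or $X=\varprojlim(S^n,F)$ embeds in $\R^{n+k}$.
Then $e(k\lambda|_K)=0$.
If moreover $\dim K\le2k-3$, then $\bar K$ admits an equivariant map to $S^{k-1}$.
\end{theorem}

\begin{proof}
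Take $f$ and $g$ from Theorem \ref{realize}, and let $U$ be a compact neighborhood of $g(\bar K)$ in the domain of $f$.
After rescaling and translating the source and the target, we may assume that the unit ball $B_0\subset\R^n\subset S^n$ contains $U$ and two round balls $B$, $B'$, all three disjoint, with $f(U)$ in the interior of $B$.
Let $s\colon B_0\to B'$ be a homeomorphism.
Define $F$ to be $f$ on $U$, the identity on $B$ and $s^{-1}$ on $B'$, and extend it to a surjective map $S^n\to S^n$.

The formulas
$$\iota(b)=(b,b,b,\dots),\qquad \iota_i(p)=\big(\underbrace{f(p),\dots,f(p)}_{i},\,p,\,s(p),\,s^2(p),\dots\big)$$
define embeddings $\iota\colon B\to X$ and $\iota_i\colon U\to X$, and $\iota_i\to\iota f$ uniformly.
So if $X$ embeds in $\R^{n+k}$, there are embeddings $\psi\colon B\to\R^{n+k}$ and $\psi_i\colon U\to\R^{n+k}$ with $\psi_i\to\psi f$ uniformly.
The same is true if $F$ is $k$-realizable, since $S^n\x\R^k$ embeds in $\R^{n+k}$.

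Put $h=fg$, and fix a small $\eps>0$.
For $(u,v)\in\bar K\x D^n$, let $a(u,v)$ be the point near $g(u)$ that $f$ takes to $h(u)+\eps v$.
Since $g(u)\ne g(tu)$, we have $a(u,v)\ne a(tu,-v)$.
Hence
$$(u,v)\mapsto\psi_i\big(a(u,v)\big)-\psi_i\big(a(tu,-v)\big)$$
is an equivariant map $\bar K\x D^n\to\R^{n+k}\setminus0$.
For large $i$, its restriction to $\bar K\x S^{n-1}$ is equivariantly homotopic to the map
$$(u,v)\mapsto\psi(h(u)+\eps v)-\psi(h(u)-\eps v).$$
Contracting $h$ linearly to the center of $B$, we make this map independent of $u$.
Every equivariant map $S^{n-1}\to\R^{n+k}\setminus0$ is equivariantly homotopic to the inclusion.
So the section $(v,0)$ of $n\lambda\oplus k\lambda$ over the sphere bundle of $n\lambda|_K$ extends without zeros over the disk bundle.
The primary obstruction to this is the product of $e(k\lambda|_K)$ with the Thom class. Hence $e(k\lambda|_K)=0$.

The extension is also an equivariant map $\bar K*S^{n-1}\to S^{n+k-1}$.
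By Conner and Floyd \cite{CF} (see also \cite[\S2]{AM}), a free $\Z/2$-polyhedron $Z$ with $\dim Z\le2l-3$ maps equivariantly to $S^{l-1}$ whenever $Z*S^0$ maps equivariantly to $S^l$.
Applying this $n$ times proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}
Recall that a map $N\x N\to Q\x Q$ is {\it isovariant} if it commutes with the exchange of factors and the preimage of the diagonal is the diagonal.

\begin{theorem}[Melikhov {\cite[Criterion 1.7]{M1}}]\label{crit}
Let $N^n$ be a compact polyhedron and $Q^m$ a PL manifold, where $2m\ge3(n+1)$.
If $f\colon N\to Q$ is a map such that $f\x f$ is $C^0$-approximable by isovariant maps, then $f$ is $C^0$-approximable by PL embeddings.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th4}]
(a)$\Rightarrow$(b).
Let $f\colon N\to M$ be the given map.
Let $\hat N\subset N\x N$ be the complement of a thin invariant open tubular neighborhood of the diagonal.
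The involution on $\hat N$ is free. So $f\x f|_{\hat N}$ can be approximated by a smooth equivariant map $(x,y)\mapsto(\varphi(x,y),\varphi(y,x))$ that is transverse to the diagonal of $M$, also on $\partial\hat N$.
Let $\bar Y$ be the preimage of the diagonal, and $Y=\bar Y/t$.

The normal bundle of $Y$ in $\hat N/t$ is $\lambda\otimes\varphi^*TM$, which is stably $n\lambda$.
The tangent bundle of $\hat N/t$ is stably $n\lambda$ as well.
Hence $Y$ is a compact stably parallelizable $n$-manifold.
Applying (a) to $\partial(Y\x I)$, we obtain an equivariant map $\bar Y\to S^{k-1}$. Extend it to an equivariant map $\psi\colon\hat N\to D^k$.
For small $\delta>0$, the map
$$(x,y)\mapsto\big((\varphi(x,y),\delta\psi(x,y)),\ (\varphi(y,x),\delta\psi(y,x))\big)$$
misses the diagonal of $M\x\R^k$ and is close to $(f,0)\x(f,0)$.
Extend it radially over the fiber of the tubular neighborhood at each point $(x,x)$, using normal coordinates of $M\x\R^k$ at $(f(x),0)$.
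The result is an isovariant approximation, and Theorem \ref{crit} applies.

(b)$\Rightarrow$(c).
Let $f_i\colon S^n\to S^n$ be the bonding maps. By Theorem \ref{crit}, they are $k$-realizable by PL embeddings.
Since $k\ge3$, every PL embedding $\phi_i\colon S^n\to\R^{n+k}$ is unknotted \cite{Ze}, and so extends to a PL embedding of $S^n\x\R^k$.
Hence there is a PL embedding $\phi_{i+1}$ as close to $\phi_if_i$ as we please.
If each approximation is close enough compared with the previous ones, the $\phi_i$ converge to an embedding of the inverse limit \cite[Lemma 2]{Is}.

(c)$\Rightarrow$(d). Apply Theorem \ref{nonemb} to the $(n-1)$-skeleton.

(d)$\Rightarrow$(e). Extend the map over the two lifts of each $n$-simplex by coning to the two poles of $S^k$.
\end{proof}

\section{Framed manifolds with non-zero Euler classes}\label{s3}

We will use the following facts, all localized at $2$. Let $m=2^r\ge2$, and let $X_m$ be the $m$th Snaith summand of $\Omega^2S^9$, which is a connected finite complex.

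\begin{itemize}
\item (Mahowald \cite{Ma2}) The group $H^{8m-1}(X_m)$ has order $2$. There is a stable map $X_m\to S^0$ in whose cone $Sq^{8m}$ is non-zero on the bottom class.

\item (Brown--Peterson \cite{BP}) The suspension spectrum of $X_m$ is $\Sigma^{7m}B$, where $B$ is the Brown--Gitler spectrum $B(m/2)$.

\item (Brown--Gitler \cite{BG}) For each CW complex $Z$, the generator $\iota\in H^0(B)$ induces a surjection $\pi_m(B\wedge Z)\to\tilde H_m(Z;\Z/2)$.

\item (Kahn--Priddy \cite{KP}) Every stable map from a connected finite complex to $S^0$ factors through the transfer $\RP^\infty\to S^0$. In the cone of the transfer, $Sq^{i+1}$ takes the bottom class to the suspension of $w^i$.
\end{itemize}

The next lemma is a form of the known fact that $\eta_j$ factors through the double transfer (compare \cite{Mi}). We include the argument.

\begin{lemma}\label{eta}
If $n=2^j\ge2$, there is a closed framed $n$-manifold $Y$ with a line bundle such that $w^{n-1}\ne0$.
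\end{lemma}

\begin{proof}
For $n\le8$ take $Y=\RP^{n-1}\x S^1$.
Let $n=8m\ge16$.
By the first and the last facts above, there is a stable map $\phi\colon X_m\to\RP^\infty$ such that $\phi^*w^{n-1}$ generates $H^{n-1}(X_m)\cong H^{m-1}(B)$.

Choose $\zeta\in\pi_m(B\wedge\RP^\infty)$ with $\langle\iota\x w^m,\zeta\rangle=1$.
Put $\theta=Sq^{m/2}\cdots Sq^2Sq^1$, so that $\theta w=w^m$, and let $\chi$ be the antipode of the Steenrod algebra.
A spherical class annihilates the images of all operations of positive degree. Therefore
$$\langle\chi(\theta)\iota\x w,\zeta\rangle=\langle\iota\x\theta w,\zeta\rangle=1.$$
In particular, $\chi(\theta)\iota$ is the generator of $H^{m-1}(B)$.
Hence $w^{n-1}\x w$ is non-zero on
$$(\phi\wedge1)\circ\Sigma^{7m}\zeta\in\pi_n^s(\RP^\infty\wedge\RP^\infty)_{(2)}.$$
An odd multiple of this class is represented by a closed framed manifold $Y\to\RP^\infty\x\RP^\infty$. Take the line bundle pulled back from the first factor.
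\end{proof}

\begin{corollary*}[= Theorem \ref{th2}]
If $n\ge2^j\ge2$, then for some surjective $F\colon S^n\to S^n$ the limit $\varprojlim(S^n,F)$ does not embed in $\R^{n+2^j-1}$.
\end{corollary*}

\begin{proof}
Let $Y$ be the $2^j$-manifold of Lemma \ref{eta}, let $K$ be its $(2^j-1)$-skeleton, and let $W=Y\x\R^{n-2^j}$.
For $k=2^j-1$, the class $e(k\lambda|_K)$ reduces to $w^k\ne0$.
Now apply Theorem \ref{nonemb}.
\end{proof}

For the remaining examples we use the identity $e(k\lambda)=\beta(w^{k-1})$, where $\beta$ is the Bockstein homomorphism into twisted integral cohomology. It is enough to check this identity over $\RP^\infty$.
If $Y$ is a closed oriented $n$-manifold and $n$ is odd, the coefficients for $k=n-1$ are untwisted. Non-degeneracy of the linking form then gives
\begin{equation}\label{link}
e((n-1)\lambda)\ne0\iff \langle w^{n-2}y,[Y]\rangle\ne0\ \text{ for some torsion class }y\in H^2(Y;\Z).
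\end{equation}

\begin{lemma}\label{small}
If $n\in\{3,5,7,9\}$, there is a closed framed $n$-manifold with a line bundle such that $e((n-1)\lambda)\ne0$.
\end{lemma}

\begin{proof}
For $n=3,7$ take $\RP^n$.
For $n=5,9$ the framed manifold $\RP^{n-2}$ gives an element of the finite group $\pi^s_{n-2}(\RP^\infty)$, of order $r$, say.
Let $Z=S^1\cup_rD^2$.
The double suspension of this element lifts along the pinch map $Z\to S^2$ to an element of $\pi^s_n(\RP^\infty\wedge Z)$.
Represent the latter by a framed manifold $Y\to\RP^\infty\x Z$.
The generator of $H^2(Z;\Z)=\Z/r$ pulls back to a class $y$ as in \eqref{link}.
\end{proof}

\section{The Adams filtration of the stable Euler class}\label{s4}

Let $Y$ be a closed framed $n$-manifold with a line bundle $\lambda$, and let $Y^{k\lambda}$ be the Thom spectrum of $k\lambda$.
The inclusions of bundles give maps $Y^{0}\to Y^\lambda\to Y^{2\lambda}\to\cdots$.
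Let $\xi_k\in\pi_n(Y^{k\lambda})$ be the image of the fundamental class in $\pi_n(Y^0)=\pi_n^s(Y_+)$.
This is the Poincar\'e dual of the stable cohomotopy Euler class of $k\lambda$, and its Hurewicz image is dual to $e(k\lambda)$.

\begin{lemma}[see {\cite[\S\S3--4]{AM}}]\label{complete}
If $n\le2k-3$, then $\bar Y$ admits an equivariant map to $S^{k-1}$ if and only if $\xi_k=0$.
\end{lemma}

Below, ``filtration'' means the mod $2$ Adams filtration, and $\mathcal A$ is the mod $2$ Steenrod algebra.

\begin{lemma}\label{vanish}
If $\xi_{k-1}$ has filtration at least $S$, and $n-k\le2S-4$, then $\xi_k=0$.
\end{lemma}

\begin{proof}
Let $P$ be the fiber of the composition $Y^{k\lambda}\to\bar Y^{k\lambda}\to Y^{k\lambda}$ of the transfer and the projection.
Since $\lambda$ is trivial over $\bar Y$, the map $\bar Y^{(k-1)\lambda}\to\bar Y^{k\lambda}$ is null-homotopic.
By naturality of the transfer, $Y^{(k-1)\lambda}\to Y^{k\lambda}$ factors through $P$.

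The composition defining $P$ acts on cellular chains as multiplication by $2$.
Hence the integral homology of $P$ is killed by $2$. So the homotopy groups of $P$ are finite $2$-groups, and $H^*(P)$ is free over the exterior algebra on $Sq^1$.
Also, $H^*(P)$ vanishes below degree $k-1$.
By Adams's vanishing theorem \cite{Ad}, these two properties imply that $\Ext_{\mathcal A}^{s,s+i}(H^*(P),\F_2)=0$ for $i-(k-1)<2s-2$.
This inequality holds for $i=n$ and all $s\ge S$. Therefore $\xi_{k-1}$ maps to zero in $\pi_n(P)$.
\end{proof}

We will show that the filtration of $\xi_k$ increases each time $k$ passes a suitable group of binary digits of $n$.
In filtration zero this is the familiar ``$\chi$-trick'' (see \cite{Wo}), and the general statement is in the spirit of Lin's theorem \cite{LDMA}.
Our tool is conjugation by the total square $\gamma=\sum\tau^iSq^i\in\mathcal A[[\tau]]$.

\begin{lemma}\label{conj}
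For each homogeneous $a\in\mathcal A$, the series $a^\gamma=\gamma a\gamma^{-1}$ is a polynomial in $\tau$ of degree at most $3\deg a$.
\end{lemma}

\begin{proof}
It suffices to consider $a=Sq^m$.
The operation $\Theta=\sum\sigma^m(Sq^m)^\gamma$ is multiplicative.
For a one-dimensional class $x$ write $\Theta x=x+u$.
The identity $\Theta\gamma x=\gamma(x+\sigma x^2)$ gives $u+\tau u^2=\sigma(x^2+\tau^2x^4)$. Hence
$$u=\sum_{i\ge0}\tau^{2^i-1}\sigma^{2^i}(x^2+\tau^2x^4)^{2^i}.$$
In every term the exponent of $\tau$ is at most three times that of $\sigma$.
So the same holds for the value of $\Theta$ on any product of one-dimensional classes.
Such products detect all Steenrod operations.
\end{proof}

Let $M_k=H^*(Y^{k\lambda})=H^*(Y)U_k$, where the Thom class satisfies $\gamma U_k=(1+\tau w)^kU_k$.
For $l\le k$, the map $M_k\to M_l$ sends $hU_k$ to $hw^{k-l}U_l$.

\begin{lemma}\label{tor}
Let $q$ and $Q$ be powers of $2$ with $Q\ge2q$.
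Suppose that $k\ge Q$, that $q$ divides $k$, and that the binary digit of $k$ of weight $Q$ is zero.
If $3T<2q$, then the map
$$\Tor^{\mathcal A}_{s,\,k+T}(\F_2,M_k)\to\Tor^{\mathcal A}_{s,\,k+T}(\F_2,M_{k-Q})$$
is zero for every $s$.
\end{lemma}

\begin{proof}
We use the unnormalized bar complex $B_s(M)=\mathcal A^{\otimes s}\otimes M$.
The chain map $B(M)\to B(M)[[\tau]]$ given by
$$c\big([a_1|\cdots|a_s]m\big)=[a_1^\gamma|\cdots|a_s^\gamma]\,\gamma m$$
is chain homotopic to the inclusion. A homotopy is
$$[a_1|\cdots|a_s]m\mapsto\sum_{i=0}^s[a_1^\gamma|\cdots|a_i^\gamma|\gamma|a_{i+1}|\cdots|a_s]m.$$
So for every cycle $z$ and every $i>0$, the coefficient of $\tau^i$ in $c(z)$ is a boundary.

Let $\alpha=zU_k$ be a cycle, where $z\in B_s(H^*(Y))$ has internal degree $T$.
If $q$ divides $l$, multiplication by $U_l$ commutes with all operations of degree less than $q$.
Since $T<q$, the chain $zU_l$ is a cycle for every such $l\ge0$.
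By Lemma \ref{conj} and the instability of $H^*(Y)$, the series $c(z)=\sum\tau^iz_i$ is a polynomial of degree at most $3T<2q$, with $z_0=z$.

Put $N=k/q$ and $\alpha'=z_qU_{k-q}$. We keep the names $\alpha$, $\alpha'$ for the images of these chains in $B(M_l)$.
For $1\le m\le N$ and $l=k-mq$ we have
$$c(zU_l)=c(z)(1+\tau^qw^q)^{N-m}U_l.$$
Taking the coefficient of $\tau^{mq}$, we find that
$$\binom{N-m}{m}\alpha+\binom{N-m}{m-1}\alpha'\quad\text{is a boundary in }B(M_{k-mq}).$$
Take $m=Q/q$. The first binomial coefficient is odd, by the assumption on the digit of $k$.
If $N$ is even, the second one is even, because $m$ is even.
If $N$ is odd, the relation for $m=1$ shows that $\alpha'$ is a boundary.
In both cases $\alpha$ is a boundary in $B(M_{k-Q})$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\begin{theorem}\label{digits}
Let $c=c(n)\ge1$ and $0\le d\le c-\log_2c-6$. Then $\xi_{n-d}=0$.
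\end{theorem}

\begin{proof}
Let $p_1>\dots>p_c\ge0$ be the positions of the zeros in the occurrences of $10$ in the binary expansion of $n$. Thus $p_i\ge p_{i+1}+2$.
Put $S=\lceil d/2\rceil+2$.
Then $2S+1\le c-\log_2c$, and so
$$2^{p_{2S+1}}\ge4^{c-2S-1}\ge c^2.$$
Put $k_0=0$, and for $1\le s\le S$ put
$$q_s=2^{p_{2s}+1},\qquad Q_s=2^{p_{2s-1}},\qquad k_s=q_s\lfloor n/q_s\rfloor.$$
Then $Q_s\ge2q_s$, and the digit of $k_s$ of weight $Q_s$ is zero.
The digit $1$ of $n$ in position $p_{2s-1}+1$ shows that $k_s-Q_s\ge k_{s-1}$.
The digit $0$ in position $p_{2s}$ shows that $n-k_s<q_s/2$.
Since $q_s\ge8c^2$, the number $T=n-k_s+s-1$ satisfies $3T<2q_s$.

By Lemma \ref{tor} and duality, the map $Y^{k_{s-1}\lambda}\to Y^{k_s\lambda}$ induces zero on the term $\Ext^{s-1,\,n+s-1}$ of the Adams spectral sequence.
By induction, $\xi_{k_s}$ has filtration at least $s$.
Finally, the digit $1$ in position $p_{2S+1}+1$ gives $n-k_S\ge2c^2>d$.
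So $\xi_{n-d-1}$ has filtration at least $S$. Since $d\le2S-4$, Lemma \ref{vanish} applies.
\end{proof}

The proof also shows that $n\ge2c^2\ge2d+3$, so that $k=n-d$ satisfies $2k\ge n+3$.
Combining Theorem \ref{digits} with Lemma \ref{complete} and Theorem \ref{th4}, we obtain Theorem \ref{th3}.

\section{The Euler class of $(n-1)\lambda$}\label{s5}

The following lemma extends the axial map obstruction of Astey \cite{As} and Davis \cite{Da} from projective spaces to manifolds that map to them with odd degree.

\begin{lemma}\label{MU}
Let $M\ge8$ be a power of $2$, and let $j\in\{M-1,M\}$.
Let $V$ be a closed $(2j-1)$-manifold whose stable normal bundle is a complex line bundle.
Then $\langle w^{2j-1},[V]\rangle=0$ for every real line bundle $\lambda$ over $V$.
\end{lemma}

\begin{proof}
Suppose that $\langle w^{2j-1},[V]\rangle=1$.

\smallskip
{\it Step 1: a bordism class.}
Let $P$ be the real projectivization of $TV\oplus\R$, and let $\mu$ be its tautological line bundle.
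The bundles $\lambda$ and $\lambda'=\lambda\otimes\mu$ give a map $P\to BG$, where $G=\Z/2\x\Z/2$.
Let $x,x'\in MU^2(BG)$ be the Euler classes of their complexifications.
Then the Euler class of $\mu\otimes\mathbb C$ is $x+_Fx'$, where $F$ is the formal group law of $MU$.
We claim that $P$ has a stably complex structure such that $[P]\in MU_{4j-2}(BG)$ satisfies
\begin{equation}\label{ann}
x^j\cap[P]=x'^j\cap[P]=(x+_Fx')^{j+1}\cap[P]=0.
\end{equation}

Let $G$ act on $\bar V\x\bar V\x[-1,1]$ by the commuting involutions
$$\rho(u,u',r)=(u',u,-r),\qquad\sigma(u,u',r)=(tu,tu',r).$$
The element $\sigma$ acts freely, and the fixed sets of $\rho$ and $\rho\sigma$ are disjoint copies of $\bar V$.
Remove invariant open tubular neighborhoods of these sets, and let $Z$ be the quotient of the remainder by $G$.
The characters of $G$ with kernels $\langle\rho\rangle$, $\langle\rho\sigma\rangle$ and $\langle\sigma\rangle$ define line bundles $\lambda$, $\lambda'$ and $\mu$ over $Z$.
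The part of $\partial Z$ around the fixed set of $\rho$ is $P$, with the bundles described above.

Choose a complex structure on $E=TV\oplus\R^{2i+1}$, for some $i$.
Then $E\x E$ induces a complex structure on $TZ\oplus\R^{2i+1}\oplus2i\mu$.
Since $2i\mu$ is complex, $Z$ is stably complex, and hence so is $P$.

The rest of $\partial Z$ consists of the part around the fixed set of $\rho\sigma$ and of $(\bar V\x\bar V)/\sigma$.
On both, $\lambda'$ is pulled back from $V$. As $MU^{2j}(V)=0$, the class $x'^j$ vanishes there, and so $x'^j\cap[P]=0$.
Similarly, $x^j$ vanishes on $P$.
Finally, the sum of $TV\oplus\R$ and the normal line bundle is stably trivial of rank $2j+2>\dim V$, hence trivial.
So $\mu$ is a subbundle of $\R^{2j+2}$. Thus $(2j+2)\mu$ has a nowhere zero section, and $(x+_Fx')^{j+1}$ vanishes on $P$.
This proves \eqref{ann}.

We also note that, since the fiber of $P\to V$ is $\RP^{2j-1}$,
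\begin{equation}\label{top}
\langle w_1(\lambda)^{2j-1}w_1(\lambda')^{2j-1},[P]\rangle=\langle w^{2j-1}w_1(\mu)^{2j-1},[P]\rangle=1.
\end{equation}

\smallskip
{\it Step 2: a regular local ring.}
Specialize $F$ to the $2$-typical formal group law over $\Z_2[[v]]$ with $[2](z)=2z+_Fvz^2+_Fz^4$ (see \cite[Appendix A2]{Ra}).
The series $p(z)=[2](z)/z$ is congruent to $2+vz+z^3$ modulo $(2,v,z)^4$.
Put
$$D=\Z_2[[v,x,x']]\Big/\Big(p(x),\ \frac{p(x)-p(x')}{x-x'}\Big).$$
The two relations, together with $x$ and $x'$, generate the maximal ideal of $\Z_2[[v,x,x']]$.
So $D$ is a regular local ring of dimension two, with maximal ideal $\m=(x,x')$ and associated graded ring $\F_2[x,x']$.
In $D$ we have $p(x)=p(x')=0$, and the relations give
$$v\equiv-(x^2+xx'+x'^2)\bmod\m^3,\qquad 2\equiv xx'(x+x')\bmod\m^4.$$

Write $x+_Fx'=ux+x'$, where $u\in1+\m$.
For $0<i<M$, the coefficient $\binom Mi$ is divisible by $4$, except that $\binom M{M/2}\equiv2\pmod4$.
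Hence
$$(x+_Fx')^M\equiv(xx')^{M/2+1}(x+x')\mod(x^M,x'^M)+\m^{M+4}.$$
So the initial form of $(x+_Fx')^{j+1}$ in the associated graded ring $\F_2[x,x']/(x^j,x'^j)$ of $D/(x^j,x'^j)$ is $(xx')^{M/2+1}(x+x')^{j+2-M}$.
This form is non-zero: it contains the monomial $x^{j+3-M/2}x'^{M/2+1}$, and both exponents are less than $j$ because $M\ge8$. Thus
\begin{equation}\label{not}
(x+_Fx')^{j+1}\notin(x^j,x'^j)\subset D.
\end{equation}

\smallskip
{\it Step 3: the contradiction.}
The $MU_*$-module $L=\widetilde{MU}_*(\RP^\infty)$ is generated by the classes $z_a=[\RP^{2a-1}]$, $a\ge1$.
Here $x\cap z_a=z_{a-1}$, with $z_0=0$, and the defining relations are $([2](x)/x)\cap z_a=0$.
By the K\"unneth theorem \cite{La}, the even part of $MU_*(BG)$ is $MU_*\oplus(L\otimes_{MU_*}L)$.
So there is an $MU_*$-linear map
$$\kappa\colon MU_{\rm even}(BG)\to H^2_\m(D)=D[1/xx']\big/\big(D[1/x]+D[1/x']\big)$$
that kills the first summand and sends $z_a\otimes z_b$ to $x^{-a}x'^{-b}$.
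It commutes with $x$ and $x'$.

Since $x,x'$ is a regular sequence, division by $(xx')^j$ identifies $D/(x^j,x'^j)$ with the submodule of $H^2_\m(D)$ annihilated by $x^j$ and $x'^j$.
Hence, by \eqref{ann}, $\kappa[P]=g/(xx')^j$ for some $g\in D$.
By \eqref{top}, the class $(xx')^{j-1}\cap[P]\in MU_2(BG)$ has a non-zero component in the summand $\Z/2$ generated by $z_1\otimes z_1$.
So $g/(xx')=1/(xx')\ne0$ in $H^2_\m(D)$, and $g$ is a unit.
Now the last equality in \eqref{ann} gives $(x+_Fx')^{j+1}\in(x^j,x'^j)$, which contradicts \eqref{not}.
\end{proof}

\begin{theorem}\label{one}
Suppose that $n=6$, or that $n\ge10$ is not a power of $2$.
Then $\xi_{n-1}=0$ for every closed framed $n$-manifold $Y$ with a line bundle.
\end{theorem}

\begin{proof}
We may assume that $Y$ is connected. Put $k=n-1$.

\smallskip
{\it The primary obstruction.}
We first show that $e(k\lambda)=0$.
Suppose that $n=2M\pm1$, where $M$ is a power of $2$; then $M\ge8$.
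If $e(k\lambda)\ne0$, take $y$ as in \eqref{link}. Let $V\subset Y$ be the zero set of a generic section of the complex line bundle with Chern class $y$.
Then $\dim V=n-2=2j-1$ with $j\in\{M-1,M\}$, and $\langle w^{2j-1},[V]\rangle=1$. This contradicts Lemma \ref{MU}.

For the remaining $n$, put $N=n-2$. Let $2^r$ be the least power of $2$ greater than $N$, and let $i=2^r-1-N$.
Then $3\le i<N$.
Lagrange inversion gives $\chi(Sq^i)w^{N-i}=\binom{N+i}{i}w^N$, and this binomial coefficient is odd.
Since $Y$ is framed, for every $y\in H^2(Y)$ we have
$$\langle w^Ny,[Y]\rangle=\langle w^{N-i}Sq^iy,[Y]\rangle=0.$$
Hence $w^{n-2}=0$, and $e(k\lambda)=\beta(w^{n-2})=0$.

\smallskip
{\it The secondary obstruction.}
Consider Whitehead's exact sequence
$$H_{k+2}(Y^{k\lambda};\Z)\xrightarrow{Sq^2_*}H_k(Y^{k\lambda};\Z/2)\xrightarrow{\ \eta\ }\pi_{k+1}(Y^{k\lambda})\to H_{k+1}(Y^{k\lambda};\Z).$$
Suppose that $\xi_k\ne0$. Its Hurewicz image is zero, so $\xi_k$ is $\eta$ on the bottom cell, and $Sq^2_*=0$.

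Let $k\equiv3\pmod4$; then $k\ge11$.
The class $Sq^2U_k=w^2U_k$ vanishes on integral homology, so it is the reduction of an integral class.
Therefore $0=Sq^1(w^2U_k)=w^3U_k$.
Thus $w^3=0$, and each map $Y^{l\lambda}\to Y^{(l+3)\lambda}$ is zero in cohomology.
It follows that $\xi_{k-1}$ has filtration at least $3$. Lemma \ref{vanish} gives $\xi_k=0$, a contradiction.

Let $k\not\equiv3\pmod4$.
The classifying map of $\lambda$ sends $\xi_k$ to $\eta$ on the bottom cell of $\RP^\infty/\RP^{k-1}$, and this class comes from $\pi_n^s(\RP^\infty_+)$.
Hence $\pi\circ\eta$ is stably trivial, where $\pi\colon S^{k-1}\to\RP^{k-1}$ is the attaching map of the $k$-cell.
By the Freudenthal theorem, $\Sigma^k(\pi\circ\eta)\colon S^{2k}\to\Sigma^k\RP^{k-1}$ is already null-homotopic.
The clutching function of $TS^k$ factors through $\pi$, and its image under the $J$-homomorphism is $\pm[\iota_k,\iota_k]$.
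So the Whitehead square factors through $\Sigma^k\pi$, and therefore $[\iota_k,\iota_k]\circ\eta=0$.
But by theorems of Hilton and Mahowald (see \cite{Ma1}, \cite{GM}), this element is non-zero unless $k\equiv3\pmod4$ or $k=2,6$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\begin{corollary*}[= Theorem \ref{th1}]
For $n\ge2$, each of the assertions {\rm(i), (ii), (iii)} holds if and only if $n$ is not a power of $2$ and $n\ne3,5,7,9$.
\end{corollary*}

\begin{proof}
Suppose that (iv) holds, so that $n=6$ or $n\ge10$. Then $k=n-1$ satisfies $2k\ge n+3$.
Theorem \ref{one} and Lemma \ref{complete} give assertion (a) of Theorem \ref{th4}, and hence (i) and (ii).
Assertion (iii) follows from (ii) by \cite[Theorem 2]{AM}.

Suppose that (iv) fails. Lemmas \ref{eta} and \ref{small} give a closed framed $n$-manifold with $e((n-1)\lambda)\ne0$, and this class remains non-zero on the $(n-1)$-skeleton.
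By Theorem \ref{nonemb}, both (i) and (ii) fail.
Finally, the $(n-1)$-realizable maps form a $C^0$-closed set containing all $(n-1)$-prems, and stable PL maps are $C^0$-dense \cite{M3}. So (iii) fails as well.
\end{proof}

\end{document}
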